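# Oscillating momentum tails in a box at finite interaction: pressure and the Luttinger exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard walls add a constant and an oscillating term to the $1/k^4$ momentum tail of a one-dimensional gas. Both were known for free and for impenetrable particles. We derive them for any mixture at arbitrary finite couplings and temperature, and identify the constant with the pressure. We then prove that, in the ground state of $N$ bosons with any repulsive coupling, the ratio of the oscillating term to the constant one is of exact order $N^{-1/K}$, where $K$ is the Luttinger parameter. The proof does not use bosonization.

## I. Introduction

In a one-dimensional gas with contact interactions, the momentum distribution decays as $\mathcal C_N/k^4$. The weight $\mathcal C_N$ is Tan's contact, which is fixed by the interaction energy [1,2] and has been measured directly in a Lieb–Liniger gas [3]. Out of equilibrium, for instance under losses, the tail can have a different weight [4].

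Hard walls change the weight even at equilibrium. This was shown for free fermions by De Bruyne et al. [5], and for infinitely repulsive mixtures at zero temperature by Aupetit-Diallo, Musolino, Albert and Vignolo [6]. In a box of length $L$,
$$k^4n(k)\simeq \mathcal C_N+\mathcal B_N+\mathcal A_N\cos kL. \tag{1}$$
For Tonks–Girardeau bosons, Ref. [6] finds $\mathcal A_N/\mathcal B_N=3/(2N+1)$. The derivation uses Slater determinants and does not extend to finite coupling.

The difficult quantity is $\mathcal A_N$, which is a correlation across the whole system. Cazalilla's harmonic-fluid density matrix [7], extrapolated to the walls, suggests a decay as $N^{-1/K}$. We know of no microscopic proof of this law. The Bethe ansatz gives the size dependence of individual form factors on a ring [8], but a correlation function is an infinite sum of such terms.

Here we establish Eq. (1) for all finite couplings and temperatures (Sec. II). We then prove the law $N^{-1/K}$ for bosons (Sec. III) and draw consequences for mixtures (Sec. IV). The proofs are in the Supplemental Material.

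## II. General considerations

We set $\hbar=2m=1$ and consider
$$H=-\sum_i\partial_i^2+2\sum_{i<j}c_{ij}\,\delta(x_i-x_j)$$
on $[0,L]^N$ with Dirichlet conditions. The couplings are finite and of either sign, and each species may be bosonic or fermionic. The momentum distribution is
$$n(k)=\frac1{2\pi}\sum_i\int\prod_{j\ne i}dx_j\,\Big|\int_0^Ldx_i\,e^{-ikx_i}\Psi\Big|^2 .$$
Let $\phi_i^L=\partial_i\Psi|_{x_i=0}$ and $\phi_i^R=-\partial_i\Psi|_{x_i=L}$ be the slopes at the walls.

**Theorem 1.** *In every real eigenstate and every Gibbs state, the two sides of Eq. (1) differ by $o(1)$ as $k\to\infty$, with*
$$\mathcal C_N=\frac1\pi\sum_{i<j}c_{ij}^2\langle\delta(x_i-x_j)\rangle,\qquad \mathcal B_N=\frac P\pi,\qquad \mathcal A_N=\frac1\pi\sum_i\langle\phi_i^L|\phi_i^R\rangle .$$
*Here $P=(2E_{\rm kin}+E_{\rm int})/L$, and thermal averages are understood. Moreover $|\mathcal A_N|\le\mathcal B_N$.*

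Rescaling the box to unit length shows that $P$ is minus the $L$-derivative of the free energy, that is, the pressure. In ordinary units $\mathcal B_N=2mP/\pi\hbar^2$.

## III. One-component Bose gas in a box

### A. Decay of the oscillations

Take identical bosons with $c_{ij}=c>0$ and density $\varrho=N/L$. The dressed charge $Z$, the Fermi rapidity $q$ and the Luttinger parameter are given by [9]
$$Z(u)=1+\frac1\pi\int_{-q}^q\frac{c\,Z(v)\,dv}{c^2+(u-v)^2},\qquad \int_{-q}^qZ=2\pi\varrho,\qquad K=Z(q)^2 .$$

**Theorem 2.** *For every $0<c/\varrho<\infty$ there is a constant $C$ such that, in the ground state and for all $N$,*
$$C^{-1}N^{-1/K}\le \frac{\mathcal A_N}{\mathcal B_N}\le C\,N^{-1/K}.$$

We write $\asymp$ for such two-sided bounds.

### B. Reduction to one form factor

Let $\Psi_n\ge0$ be the $n$-particle ground state in the same box, normalized on $\Sigma_n=\{0\le x_1\le\dots\le x_n\le L\}$. Let $E_n$ be its energy and $\varepsilon_n=E_n-E_{n-1}$. For $X\in\Sigma_{N-1}$ put
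$$\phi_L(X)=\partial_1\Psi_N(0,X),\qquad \phi_R(X)=-\partial_N\Psi_N(X,L).$$
Then $\pi\mathcal A_N=\int\phi_L\phi_R$. The ground-state form factor is
$$F_N=\int\phi_L\Psi_{N-1}=\int\phi_R\Psi_{N-1}.$$

**Proposition 3.** *For all $N\ge2$, $L>0$ and $c>0$,*
$$F_N^2\exp\Big[-\sqrt{60N(\varepsilon_{N+1}-\varepsilon_N)/\varepsilon_{N+1}}\Big]\le\pi\mathcal A_N\le F_N^2 .$$

**Proposition 4.** *At fixed $c$ and $\varrho$, as $N\to\infty$,*
$$F_N^2\asymp N^{-1/K},\qquad E_N\asymp N,\qquad \varepsilon_{N+1}\asymp1,\qquad \varepsilon_{N+1}-\varepsilon_N=O(1/N).$$

Since $E_N\le PL\le2E_N$, these propositions give Theorem 2 for large $N$. The remaining values of $N$ only affect $C$: the slopes are nonnegative, analytic and not identically zero, so $\mathcal A_N>0$.

In the Tonks–Girardeau limit, $K=1$, $F_N^2=2\pi^2N^2/L^3$, and Ref. [6] gives $\pi\mathcal A_N=\pi^2N(N+1)/L^3$. These values agree with both propositions.

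## IV. Mixtures in a box

When all $c_{ij}$ equal $c$, the unconstrained ground state of $H$ is unique and fully symmetric. It is therefore the ground state of every $SU(\kappa)$ bosonic mixture, and Theorem 2 holds for these mixtures with any populations.

The sign of $\mathcal A_N$ is fixed under weaker assumptions. In any bosonic mixture the kernel of $e^{-\beta H}$ is nonnegative, and so is the one-body density matrix $\rho_1$. Hence
$$\pi\mathcal A_N=\lim_{x,y\to0^+}\frac{\rho_1(x,L-y)}{xy}\ge0$$
for every $N$ and every temperature, with or without $SU(\kappa)$ symmetry. For bosons at equilibrium, contributions from different atom numbers cannot cancel.

## V. Concluding remarks

The three terms of the tail measure the interaction energy, the pressure and the wall-to-wall coherence. For bosons the last of these gives access to $K$ at large momentum. Since $K>1$ at finite repulsion, the oscillations decay more slowly with $N$ than in the limit treated in Ref. [6].

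We have not proved that $N^{1/K}\mathcal A_N$ converges, and we have not determined the exponent for fermionic mixtures.

---

# Supplemental Material

## S1. Proof of Theorem 1

Let $\Psi$ be a real eigenfunction of energy $E$. Write $\Psi=Ju$ with $J=\exp(\frac12\sum_{i<j}c_{ij}|x_i-x_j|)$. The delta functions cancel, leaving
$$-\Delta u=2\nabla\log J\cdot\nabla u+(E+|\nabla\log J|^2)u\in L^2 .$$
A sine expansion gives $\|u\|_{H^2}\le C(1+|E|)$. Thus $\partial_i^2\Psi=\sum_{j\ne i}c_{ij}\delta(x_i-x_j)\Psi+r_i$ with $r_i\in L^2$. Two integrations by parts give
$$-k^2\!\int_0^L\! e^{-ikx_i}\Psi\,dx_i=\phi_i^L+e^{-ikL}\phi_i^R+\sum_{j\ne i}c_{ij}e^{-ikx_j}\Psi|_{x_i=x_j}+\int_0^L\! e^{-ikx_i}r_i\,dx_i .$$

Take the squared norm in the other coordinates. By the Riemann–Lebesgue lemma, the last term tends to zero in norm, and every cross term containing some $e^{\pm ikx_j}$ tends to zero. This gives Eq. (1) with $2\pi\mathcal B_N=B_L+B_R$, where $B_{L,R}=\sum_i\|\phi_i^{L,R}\|^2$. The Cauchy–Schwarz inequality gives $|\mathcal A_N|\le\mathcal B_N$.

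To identify $B_{L,R}$ we use Rellich's identity with the field $b_i=x_i-a$, which is tangent to all collision planes. In each ordered sector,
$$\nabla\cdot\big[2(b\cdot\nabla\Psi)\nabla\Psi-b\,(|\nabla\Psi|^2-E\Psi^2)\big]=NE\Psi^2-(N-2)|\nabla\Psi|^2 .$$
Integrate and sum over sectors. The walls contribute $aB_L+(L-a)B_R$. The collision planes contribute
$$-\sum_{i<j}2c_{ij}\int\delta(x_i-x_j)\,b\cdot\nabla\Psi^2=(N-1)E_{\rm int}.$$
Hence $aB_L+(L-a)B_R=2E_{\rm kin}+E_{\rm int}$ for every $a$, so $B_L=B_R=P$.

All terms are bounded by $C(1+|E|)^2$ uniformly in $k$. Gibbs states therefore follow by dominated convergence in a real eigenbasis. ∎

## S2. Monotonicity of the ground state

In Secs. S2 and S3 we use Robin walls, on which the inward derivative is $h\Psi$ with $0<h<\infty$. The contact condition is $(\partial_{j+1}-\partial_j)\Psi=c\Psi$. The ground state $\Psi_n$ is then strictly positive on the closed set $\Sigma_n$.

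It is also a finite sum of plane waves with real wave numbers $\pm\lambda_j$, where $\sum\lambda_j^2=E_n$ [10,11]. In each variable it thus solves $\prod_j(\partial^2+\lambda_j^2)\Psi_n=0$. Consequently its $L^2$ continuity in $(c,h)\in[0,\infty)\times(0,\infty]$ implies continuity of all its derivatives, uniformly on $\Sigma_n$. It suffices to prove Proposition 3 at finite $h$ and let $h\to\infty$.

A function is called *increasing* if it is nondecreasing in each coordinate, and likewise for *decreasing*. We extend functions symmetrically to the cube when convenient. We write $u^\pm=\max(\pm u,0)$ and $\mathcal L_\rho=\Delta+2\nabla\log\rho\cdot\nabla$.

**Lemma 1.** *Let $\rho>0$ and $u$ be Lipschitz and piecewise smooth on the cube, with $\mathcal L_\rho u+s\le0$ as a distribution and $s$ bounded. On each wall, assume that $u\ge0$ or that the normal derivative of $u$ vanishes. Then $\int\rho^2s\,\mathbf 1_{u<0}\le0$.*

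*Proof.* Testing with $g=\min(u^-/\eta,1)$ gives $\int\rho^2sg\le\int\rho^2\nabla u\cdot\nabla g\le0$. Let $\eta\to0$. ∎

**Lemma 2.** *The Hessian $M$ of $w=\log\Psi_n$, taken within the sectors, satisfies*
$$M_{ij}\ge0\quad(i\ne j),\qquad D_i:=-M_{ii}-\sum_{j\ne i}|M_{ij}|>0 .$$
*In particular, $\Psi_n$ is log-concave on $\Sigma_n$.*

*Proof.* We use a continuity argument in $c$, in the spirit of Ref. [12]. Inside a sector $\Delta w+|\nabla w|^2=-E_n$, so $\mathcal L_{\Psi_n}M+2M^2=0$.

On a face with inward unit normal $\nu$, the derivative $\partial_\nu w=\alpha\ge0$ is constant. Differentiate this condition along tangent vectors $t,t'$, and the equation for $w$ along $\nu$. The result is
$$M_{\nu t}=0,\qquad \partial_\nu M_{tt'}=0,\qquad \partial_\nu M_{\nu\nu}=-2\alpha M_{\nu\nu}. \tag{S1}$$
Thus $M$ is continuous on the cube, and
$$\mathcal L_{\Psi_n}M+2M^2=-4\sum_{\text{collision planes}}\alpha M_{\nu\nu}\,\nu\nu^T\delta_{\rm plane}. \tag{S2}$$

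*Step 1: if all $D_i>0$, then $M_{ij}\ge0$ for $i\ne j$.* In this case $M$ is negative definite, so the right side of (S2) has nonpositive off-diagonal entries. By (S1), on each wall either $M_{ij}$ or its normal derivative vanishes. Lemma 1 gives $\int\Psi_n^2(M^2)_{ij}\mathbf 1_{M_{ij}<0}\le0$. Pointwise,
$$(M^2)_{ij}\mathbf 1_{M_{ij}<0}\ge-(M_{ii}+M_{jj})M_{ij}^--\sum_{l\ne i,j}\big(|M_{il}|M_{lj}^-+M_{il}^-|M_{lj}|\big).$$
Summed over $i\ne j$, the right side is at least $2\sum_{i\ne j}D_iM_{ij}^-$. Hence $M_{ij}^-=0$.

*Step 2: if all $M_{ij}\ge0$ ($i\ne j$) and all $D_i\ge0$, then $D_i>0$.* Now $D=-M\mathbf 1$, where $\mathbf 1=(1,\dots,1)$ is tangent to the collision planes. Equation (S2) gives $\mathcal L_{\Psi_n}D_i\le-2M_{ii}D_i$.

On a wall, every entry of $\partial_\nu M$ is nonnegative. For the mixed entries this holds because they are nonnegative and vanish on the wall; for the others it follows from (S1). Thus $D_i$ remains a supersolution after even reflection in the walls.

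By the strong maximum principle [13] and symmetry, either all $D_i$ are positive everywhere or all vanish identically. In the second case $\mathbf 1\cdot\nabla w$ would be constant. The boundary conditions exclude this, since they make it positive at $(0,\dots,0)$ and negative at $(L,\dots,L)$.

The set of $c\ge0$ for which the lemma holds is open by Step 1 and closed by Step 2. It contains $c=0$, where $\Psi_n$ is a product of cosines. ∎

For $X\in\Sigma_{n-1}$ define
$$U_n(X)=\frac{\partial_1^2\Psi_n(0,X)}{\Psi_n(0,X)}=M_{11}(0,X)+h^2 .$$

**Lemma 3.**

*(a) $U_n$ is increasing.*

*(b) $\Psi_{n+1}(0,X)/\Psi_n(X)$ is increasing.*

*(c) For fixed $z$, the ratios $\Psi_{n+1}(X,z)/\Psi_{n+1}(X,L)$ and $\Psi_{n+1}(X,z)/\Psi_n(X)$ are decreasing on $\{x_n\le z\}$.*

*(d) $U_{n+1}(X,z)\le U_n(X)$.*

*Proof.* (a) For $i>1$ we have $\partial_iM_{11}=\partial_1M_{1i}$, which is nonnegative on the wall by Step 2.

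(b) Put $\phi=\Psi_{n+1}(0,\cdot)$ and $v=\nabla\log(\phi/\Psi_n)$. Both logarithms have the same cusps and continuous sector Hessians, so $v$ is $C^1$ on the cube. From $-\Delta\phi=(E_{n+1}+U_{n+1})\phi$ we obtain
$$\mathcal L_\phi v+2Mv=-\nabla U_{n+1}\le0,$$
where $M$ is the Hessian of $\log\Psi_n$. The component $v_i$ equals $c$ at $x_i=0$, vanishes at $x_i=L$, and has zero normal derivative on the other walls. Lemmas 1 and 2 give
$$0\ge\sum_i\int\phi^2(Mv)_i\mathbf 1_{v_i<0}\ge\sum_i\int\phi^2D_iv_i^- .$$
Hence $v\ge0$.

(c) The first ratio decreases by Lemma 2. Multiplying it by the mirror image of the ratio in (b) gives the second.

(d) By (c), $y\mapsto\log[\Psi_{n+1}(y,X,z)/\Psi_n(y,X)]$ is nonincreasing. Its slope at $y=0$ is $h-h=0$, so its second derivative there is nonpositive. ∎

## S3. Proof of Proposition 3

We use the FKG inequality [14]: if a positive density on $\Sigma_n$ has nonnegative mixed second logarithmic derivatives, then any two increasing functions have nonnegative covariance. By Lemma 2 it applies to $\Psi_{N-1}^2$ and to $\phi_L\phi_R$, because $\phi_L=h\Psi_N(0,\cdot)$ and $\phi_R=h\Psi_N(\cdot,L)$.

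### A. Upper bound

The ratio $\phi_L/\Psi_{N-1}$ is increasing and $\phi_R/\Psi_{N-1}$ is decreasing. Each has mean $F_N$ under $\Psi_{N-1}^2$. Hence $\pi\mathcal A_N\le F_N^2$.

### B. Slow growth in imaginary time

Define
$$\chi_\tau=e^{-\tau(H_{N-1}-E_{N-1})}\phi_R,\qquad G(\tau)=\int\phi_L\chi_\tau ,$$
so that $G(0)=\pi\mathcal A_N$. We show that
$$G'(\tau)\le(\varepsilon_{N+1}-\varepsilon_N)\,G(\tau). \tag{S3}$$

The function $\phi_L$ obeys the boundary conditions of $H_{N-1}$, except that $h$ becomes $h+c$ at the left wall. In the sense of quadratic forms,
$$H_{N-1}\phi_L=(E_N+\mathcal U_N)\phi_L,\qquad \mathcal U_N=U_N-c\,\delta(x_1). \tag{S4}$$
Here $\delta(x_1)$ is the form limit of $\eta^{-1}\mathbf 1_{x_1<\eta}$. Thus $\mathcal U_N$ is a limit of increasing functions. Each monotonicity statement below is applied to these functions before taking the limit.

We first show that $\chi_\tau/\phi_R$ is increasing. Let $\mathcal U^R_N$ be the mirror image of $\mathcal U_N$; it is decreasing. The Feynman–Kac formula gives
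$$\frac{\chi_\tau}{\phi_R}(X)=e^{-\tau\varepsilon_N}\,\mathbb E_X\exp\Big[-\int_0^\tau\mathcal U_N^R(X_s)\,ds\Big],$$
where $X_s$ is the diffusion generated by $\mathcal L_{\phi_R}$, normally reflected in $\Sigma_{N-1}$.

This diffusion preserves the coordinatewise order. Indeed, for two copies driven by the same noise, $|(X_s-X'_s)^+|^2$ cannot grow. The drift contribution is nonpositive by Lemma 2. The reflection contributions are nonpositive because the convex set $\Sigma_{N-1}$ contains the coordinatewise minimum and maximum of any two of its points. It follows that $\chi_\tau/\phi_R$ is increasing.

Now put $w_z(X)=\Psi_{N+1}(0,X,z)\Psi_N(X,z)\mathbf 1_{x_{N-1}\le z}$. By Lemma 3(c), $w_z/(\phi_L\phi_R)$ is decreasing. Write $\langle\cdot\rangle_w$ for the normalized average with weight $w$. Two applications of FKG, followed by Lemma 3(d), give
$$\langle\mathcal U_N\rangle_{\phi_L\chi_\tau}\ge\langle\mathcal U_N\rangle_{\phi_L\phi_R}\ge\langle\mathcal U_N\rangle_{w_z}\ge\langle\mathcal U_{N+1}(\cdot,z)\rangle_{w_z}.$$
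By (S4), the first member equals $-\varepsilon_N-G'/G$. Average the last member over $z$ with weight $\int w_z$. Equation (S4) for $N+1$ particles, paired with $\Psi_N$, shows that this average is $-\varepsilon_{N+1}$. This proves (S3).

### C. Interlacing

Let $m_{L,R}=\phi_{L,R}\Psi_{N-1}/F_N$. These are probability densities on $\Sigma_{N-1}$.

**Lemma 4.** *There is a coupling of $X\sim m_L$ and $X'\sim m_R$ with*
$$W^2:=\mathbb E|X-X'|^2\le30N/\varepsilon_{N+1}.$$

*Proof.* Let $m$ be either density. We first couple $X\sim m$ to $Y\sim\Psi_N^2$ so that $y_i\le x_i\le y_{i+1}$ for all $i$.

For interlacing configurations, $(0,X)\le Y\le(X,L)$ coordinatewise. Lemma 3 gives $\nabla\log\phi_R\le\nabla\log\Psi_{N-1}\le\nabla\log\phi_L$. Together with Lemma 2, this yields
$$\begin{aligned}\partial_i\log m(X)&\ge\partial_i\log\Psi_N^2(Y)&&\text{if }x_i=y_i,\\ \partial_i\log m(X)&\le\partial_{i+1}\log\Psi_N^2(Y)&&\text{if }x_i=y_{i+1}.\end{aligned} \tag{S5}$$

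We adapt Holley's coupling [15]. Restrict both densities to strictly ordered configurations on a fine grid. Let each particle jump to a neighbouring site free of particles of its own system, at rate $(\text{new weight}/\text{old weight})^{1/2}$. Both chains are irreducible and reversible. When an $X$ particle and a $Y$ particle share a site, let them jump together at the smaller of their two rates, and alone at the excess rate.

Suppose $x_i=y_i$. If $y_i$ can jump right, so can $x_i$, and integrating (S5) along the jump shows that its rate is at least as large. If $x_i$ can jump left, so can $y_i$, again at least as fast. The case $x_i=y_{i+1}$ is symmetric. Interlacing is therefore preserved. A stationary law of the coupled chain, followed by a weak limit as the mesh vanishes, gives the desired coupling.

Couple both $X$ and $X'$ to the same $Y$. Then $|x_i-x_i'|\le\ell_i:=y_{i+1}-y_i$.

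To bound $\ell_i$, insert a particle at $z\in(y_i,y_{i+1})$ using the trial state $\Psi_N(Y)g$. Here $g=(z-y_i)(y_{i+1}-z)$ in that interval and $g=0$ outside it. The variational principle gives $\varepsilon_{N+1}\int\Psi_N^2g^2\le\int\Psi_N^2|\nabla g|^2$. Integrating over $z$,
$$\varepsilon_{N+1}\,\mathbb E\ell_i^5\le30\,\mathbb E\ell_i^3 .$$
Since $\mathbb E\ell_i^5\ge\mathbb E\ell_i^3\,\mathbb E\ell_i^2$, we obtain $\mathbb E\ell_i^2\le30/\varepsilon_{N+1}$. Summing over $i$ completes the proof. ∎

### D. Lower bound

Evolve $m_L$ and $m_R$ for a time $\tau$ with the reflected diffusion generated by $\mathcal L_{\Psi_{N-1}}$. Let $p_L,p_R$ be the resulting densities relative to $\Psi_{N-1}^2$. Their relative entropy satisfies
$$\mathcal S:=\int\Psi_{N-1}^2\,p_L\log(p_L/p_R)\le W^2/4\tau .$$

This is Wang's inequality for a log-concave measure on a convex domain [16]. To recall its proof, drive two copies by the same noise and push one towards the other at speed $|X_0-X_0'|/\tau$. Log-concavity and convexity force them to meet by time $\tau$. By Girsanov's theorem, the entropy cost is at most $|X_0-X_0'|^2/4\tau$.

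The Cauchy–Schwarz and Jensen inequalities now give
$$\frac{G(2\tau)}{F_N^2}=\int\Psi_{N-1}^2\,p_Lp_R\ge\Big(\int\Psi_{N-1}^2\sqrt{p_Lp_R}\Big)^2\ge e^{-\mathcal S}.$$
Combining this with (S3),
$$\pi\mathcal A_N\ge F_N^2\exp\big[-2\tau(\varepsilon_{N+1}-\varepsilon_N)-W^2/4\tau\big]$$
for every $\tau>0$. In particular $\varepsilon_{N+1}\ge\varepsilon_N$. Optimizing over $\tau$ and using Lemma 4 proves Proposition 3. ∎

## S4. Bethe roots at large $N$

We return to hard walls and rescale so that $L=N$. Put $\theta(u)=\pi^{-1}\arctan(u/c)$. The ground-state rapidities $0<\lambda_1<\dots<\lambda_n$ solve [10]
$$\xi_n(\lambda_j)=j,\qquad \xi_n(u)=\frac{Lu}\pi+\sum_{l=1}^n[\theta(u-\lambda_l)+\theta(u+\lambda_l)]-\theta(2u). \tag{S6}$$

Take $n\in\{N-1,N,N+1\}$ with $N$ large. The function $\xi_n$ is odd, $\xi_n'\asymp N$, and each higher derivative is $O(N)$. In particular $\lambda_j\asymp j/N$, and so $E_N\asymp N$.

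Define $q_n$ by $\xi_n(q_n)=n+\frac12$, and let $\bar\xi_n$ be $\xi_n$ truncated at $\pm(n+\frac12)$. Put $\lambda_{-j}=-\lambda_j$ and $\lambda_0=0$. For smooth $g$, the midpoint rule in the variable $\xi_n$ gives
$$\sum_{j=-n}^ng(\lambda_j)=\int g\,d\bar\xi_n+O(1/N). \tag{S7}$$
Hence, also after differentiation in $u$,
$$\xi_n(u)=Lu/\pi-\theta(u)-\theta(2u)+(\theta'*\bar\xi_n)(u)+O(1/N). \tag{S8}$$

Convolution with $\theta'$ on a bounded interval is a strict contraction in the sup norm. Thus $\pi\xi_n'/L$ equals the dressed charge of $[-q_n,q_n]$ up to $O(1/N)$. Its integral over that interval is $2\pi+O(1/N)$. The integral of the dressed charge grows with the endpoint at rate at least $2$. Therefore $q_n=q+O(1/N)$ and $\xi_n'=LZ/\pi+O(1)$.

Subtract (S8) for consecutive values of $n$. The contraction property gives, in the $C^1$ norm,
$$\xi_n-\xi_{n-1}=f+O(1/N),\qquad f=\theta'*\bar f,$$
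where $\bar f=f$ on $[-q,q]$ and $\bar f={\rm sgn}$ outside. Differentiating,
$$f'(u)-\int_{-q}^q\theta'(u-v)f'(v)\,dv=[1-f(q)]\,[\theta'(u-q)+\theta'(u+q)]. \tag{S9}$$
Multiply by $Z$ and integrate over $[-q,q]$. This gives $f(q)=[1-f(q)][Z(q)-1]$, that is,
$$1-f(q)=1/Z(q)=K^{-1/2}, \tag{S10}$$
a form of the Korepin–Slavnov identity [17]. The source in (S9) is thus positive, so $f'>0$. Also $f(0)=0$ and $f(q)<1$.

Applying (S7) to $g(u)=u^2$ gives, for $n=N,N+1$,
$$\varepsilon_n=2\int_0^qu\,[1-f(u)]\,du+O(1/N).$$
This proves the statements about $\varepsilon_n$ in Proposition 4.

From now on $\lambda_j$ and $\mu_l$ denote the rapidities for $N$ and $N-1$ particles, unless stated otherwise. Write
$$t_l=\xi_N(\mu_l)=l+f_l .$$
The estimates above give $0<f_l<1$, and hence
$$\lambda_l<\mu_l<\lambda_{l+1},\qquad |f_l\pm f_m|\le\frac{C|l\pm m|}N,\qquad f_l=f(q)+O\Big(\frac{N-l}N\Big). \tag{S11}$$

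## S5. Exact form factor

Lemmas 5 and 6 are continuum versions of the Tsuchiya and Slavnov determinants known for open spin chains [18]. The norm (S15) is Gaudin's formula, proved for this model in Ref. [11]. We include derivations to fix all normalizations.

Define
$$\Phi_k(x)=\sum_{Q\in S_n}\prod_{j<l}\Big(1-\frac{ic}{k_{Ql}-k_{Qj}}\Big)e^{i\sum_jk_{Qj}x_j},\qquad C(k)=\prod_j\frac1{2ik_j}\prod_{j<l}\Big(1-\frac{ic}{k_j+k_l}\Big),$$
and $\psi_\lambda=\sum_{k_j=\pm\lambda_j}C(k)\Phi_k$. The function $\psi_\lambda$ is entire in $\lambda$, obeys the contact conditions, and vanishes at $x_1=0$. When (S6) holds it is proportional to the ground state [10]. Collecting terms by the momentum of the last particle gives
$$\psi_\lambda(X,z)=\sum_j\sum_{k=\pm\lambda_j}\frac{e^{ikz}}{2ik}\prod_{l\ne j}\frac{(k-ic)^2-\lambda_l^2}{k^2-\lambda_l^2}\;\psi_{\lambda\setminus\lambda_j}(X). \tag{S12}$$
Let $\Delta_\lambda=\prod_{j<l}(\lambda_l^2-\lambda_j^2)$.

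**Lemma 5.** *For real $\lambda$ and ${\rm Im}\,k_l>0$, the integral $I_n(k|\lambda)=\int_{0<x_1<\dots<x_n<\infty}\Phi_k\psi_\lambda$ equals*
$$\frac{\prod_{j,l}[\lambda_j^2-(k_l+ic)^2]}{\Delta_\lambda\prod_{j<l}(k_j-k_l)(k_j+k_l+ic)}\,\det\frac1{(\lambda_j^2-k_l^2)[\lambda_j^2-(k_l+ic)^2]}.$$

*Proof.* Fix the other variables at generic values. Both sides are even rational functions of $\lambda_n$ that vanish at infinity. The only poles of the displayed expression are simple ones at $\lambda_n=\pm k_l$.

The poles of the amplitudes do not occur in $I_n$, because $\psi_\lambda$ is entire. The other denominators are the total momenta of the last $m$ particles. The terms containing a given such denominator have the common factor $\int_{0<x_1<\dots<x_m}\Phi_{k'}\Phi_{k''}$, where $k'$ and $k''$ are the $m$ momenta taken from $k$ and from $\pm\lambda$.

By Green's formula, this factor times $\sum(k_j'^2-k_j''^2)$ is an integral over the face $x_1=0$. Its denominators involve at most $m-1$ momenta of each set. For $m\ge2$ the pole is therefore absent.

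For $m=1$, Eq. (S12) gives
$$\lim_{\lambda_n\to k_n}(\lambda_n^2-k_n^2)I_n=I_{n-1}\prod_{j<n}\frac{k_n-k_j-ic}{k_n-k_j}\,\frac{(k_n+ic)^2-\lambda_j^2}{k_n^2-\lambda_j^2}.$$
The determinant expression obeys the same recursion. Symmetry in $k$ and induction from $I_0=1$ finish the proof. ∎

**Lemma 6.** *If $\lambda$ solves (S6) and $u\in\mathbb R^n$, then*
$$\int_{\Sigma_n}\psi_u\psi_\lambda=\frac{\det T_j(u_l)}{\Delta_\lambda\prod_{j<l}(u_j^2-u_l^2)},\qquad T_j(v)=\frac{{\rm Im}\big\{e^{ivL}\prod_{m\ne j}[\lambda_m^2-(v-ic)^2]\big\}}{v(\lambda_j^2-v^2)}. \tag{S13}$$

*Proof.* Take $u$ generic and replace the upper limit $L$ by a variable $\ell$. Green's formula, Eq. (S12) and induction show that every frequency in $\ell$ contains all the $\pm u_l$.

Now integrate term by term, starting with $x_1$. Choosing a lower limit at any step removes some $u_l$ from the frequency, so all such terms cancel. The remaining terms are the analytic continuation of the integral over $-\infty<x_1<\dots<x_n<L$.

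The ground state is even under $x\to L-x$, while $\Phi_k$ becomes $e^{iL\sum k_l}\Phi_{-k}$. The scalar product is therefore
$$\sum_{k_l=\pm u_l}C(k)\,e^{iL\sum k_l}\,I_n(-k|\lambda).$$
Insert Lemma 5. The factors $k_j+k_l-ic$ cancel, and the sums over signs can be done column by column. ∎

**The norm.** Put $d(u,v)=|v^2-(u-ic)^2|$. This is a smooth symmetric function with $d\ge c^2$, and
$$\arg[v^2-(u-ic)^2]=\pi[\theta(u-v)+\theta(u+v)],\qquad \theta'(u-v)-\theta'(u+v)=\frac{4cuv}{\pi d(u,v)^2}. \tag{S14}$$
Define
$$p_l=\prod_{m\ne l}d(\lambda_l,\lambda_m),\qquad \Gamma_{jl}=\frac{\theta'(\lambda_j-\lambda_l)-\theta'(\lambda_j+\lambda_l)}{\xi_N'(\lambda_l)}.$$
By (S6) and (S14), the expression in braces in $T_l(\lambda_l)$ equals $(-1)^lp_l$. Using l'Hôpital's rule on the diagonal,
$$T_j(\lambda_l)=(-1)^{l+1}\frac{\pi p_l\,\xi_N'(\lambda_l)}{2\lambda_j\lambda_l}(\delta_{jl}-\Gamma_{jl}).$$
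Hence
$$\|\psi_\lambda\|^2=\frac{\det(1-\Gamma)}{\Delta_\lambda^2}\prod_j\frac{\pi p_j\,\xi_N'(\lambda_j)}{2\lambda_j^2}. \tag{S15}$$
Let $\tilde p_l$ and $\tilde\Gamma$ be the corresponding quantities for the $N-1$ rapidities $\mu$.

**The form factor.** Put $\tilde F=\int\psi_\mu(X)\,\partial_N\psi_\lambda(X,L)\,dX$. Green's formula gives
$$(E_{N-1}+v^2-E_N)\int\psi_{(\mu,v)}\psi_\lambda=\int\psi_{(\mu,v)}(X,L)\,\partial_N\psi_\lambda(X,L)\,dX .$$
Let $v\to\infty$ with $\sin vL=1$. By (S12) and the Riemann–Lebesgue lemma, the right side is $\tilde F/v+o(1/v)$. Comparing with (S13),
$$|\tilde F|=\frac{\big|\det[\,T_j(\mu_l)\mid 1\,]\big|}{\Delta_\lambda\Delta_\mu},$$
where the last column consists of ones.

To simplify this determinant, put $\zeta_l=(\mu_l-ic)^2$ and
$$V(s)=\frac{\prod_j(\lambda_j^2-s)}{\prod_m(\mu_m^2-s)}={\rm const}-s-\sum_m\frac{r_m}{\mu_m^2-s}.$$
The interlacing in (S11) makes every $r_m$ positive. Define
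$$s_l=\sum_m\frac{r_m}{d(\mu_l,\mu_m)^2},\qquad \Lambda_{lm}=\frac{r_m}{(1+s_l)\,d(\mu_l,\mu_m)^2}.$$
By (S14) we have $\arg V(\zeta_l)=\pi f_l$, so
$${\rm Im}\,V(\zeta_l)=2c\mu_l(1+s_l)=|V(\zeta_l)|\sin\pi f_l. \tag{S16}$$
The Bethe equations for $\mu$, followed by the partial fractions of $V(s)/(\lambda_j^2-s)$, give
$$\begin{aligned}T_j(\mu_l)&=\frac{(-1)^l\tilde p_l}{\mu_l}\,{\rm Im}\Big[\frac{V(\zeta_l)}{\lambda_j^2-\mu_l^2}-\frac{V(\zeta_l)}{\lambda_j^2-\zeta_l}\Big]\\&=\frac{(-1)^l\tilde p_l\,{\rm Im}V(\zeta_l)}{\mu_l}\sum_m\frac{\delta_{lm}-\Lambda_{lm}}{\lambda_j^2-\mu_m^2}.\end{aligned}$$

By Cauchy's formula, the modulus of $\det[(\lambda_j^2-\mu_m^2)^{-1}\mid 1]$ is
$$\mathcal D(\lambda,\mu)=\frac{\Delta_\lambda\Delta_\mu}{\prod_{j,m}|\lambda_j^2-\mu_m^2|}.$$
Dividing $\tilde F^2$ by the two squared norms yields the exact expression
$$F_N^2=R\;\mathcal D(\lambda,\mu)^2\prod_j\frac{2\lambda_j^2}{\pi\xi_N'(\lambda_j)}\prod_l\frac{2\sin^2\pi f_l}{\pi\xi_{N-1}'(\mu_l)}, \tag{S17}$$
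$$R=\frac{\det(1-\Lambda)^2}{\det(1-\Gamma)\det(1-\tilde\Gamma)}\cdot\frac{\prod_l\tilde p_l\,|V(\zeta_l)|^2}{\prod_jp_j}.$$

## S6. Size dependence of the form factor

As on the ring [8], we separate a regular factor from a singular Cauchy factor.

Let $\sigma=\sum_j\delta_{\lambda_j}-\sum_l\delta_{\mu_l}$. By interlacing, its cumulative function takes only the values $0$ and $1$. Integration by parts then gives
$$\int g\,d\sigma=O(1),\qquad \iint g\,d\sigma\,d\sigma=O(1) \tag{S18}$$
for functions $g$ of one or two variables with bounded $C^2$ norm.

### A. The regular factor

The logarithm of the last fraction in $R$ is
$$\int\log d(u,u)\,d\sigma(u)-\iint\log d(u,v)\,d\sigma(u)\,d\sigma(v)=O(1).$$
Likewise $|V(\zeta_l)|\asymp1$. Since $f_l\le C\mu_l$, Eq. (S16) gives $s_l\le C$, and hence $\sum_mr_m\le C$.

Each of the matrices $\Lambda,\Gamma,\tilde\Gamma$ is therefore nonnegative, has row sums at most some fixed $\vartheta<1$, and has column maxima whose sum is bounded. For $\Gamma$ and $\tilde\Gamma$ this follows from (S7): the entries are $O(1/N)$ and the row sums are at most $2\theta(q)+O(1/N)$.

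The trace of the $p$-th power of such a matrix lies between $0$ and $C\vartheta^{p-1}$. The series for $\log\det$ then shows that each determinant is of order one. Thus $R\asymp1$.

### B. The singular factor

Change variables to $\xi=\xi_N$ by means of
$$\omega(u,v)=\frac{N^2(u^2-v^2)}{\xi(u)^2-\xi(v)^2},\qquad \omega(u,u)=\frac{N^2u}{\xi(u)\xi'(u)}.$$
Since $\xi$ is odd, $1/\omega$ is a product of two difference quotients of $\xi/N$. Hence $\log\omega$ is bounded together with its derivatives. Apply (S18) to $\log\omega$ and remove the diagonal terms. With $\mathbf j=(1,\dots,N)$,
$$\mathcal D(\lambda,\mu)^2\asymp N^{-2}\,\mathcal D(\mathbf j,t)^2\prod_j\frac{j\,\xi'(\lambda_j)}{\lambda_j}\prod_l\frac{t_l\,\xi'(\mu_l)}{\mu_l}.$$

Three further facts simplify (S17):

- Each ratio $\xi_N'(\mu_l)/\xi_{N-1}'(\mu_l)$ is $1+O(1/N)$.
- Equation (S18) applied to $\log[Nu/\xi(u)]$ gives $\prod\lambda_j/\prod\mu_l\asymp N!/(N\prod t_l)$.
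- The reflection formula gives $\prod_{j=1}^N|j^2-t^2|=|\sin\pi t|\,(N+t)!\,(N-t)!/(\pi t)$ for $0<t<N$, with factorials defined by the gamma function.

Together they yield
$$F_N^2\asymp N^{-3}\,\Omega(t)^2,\qquad \Omega(t)=2^NN!\,\Delta_{\mathbf j}\,\Delta_t\prod_{l=1}^{N-1}\frac{t_l}{(N+t_l)!\,(N-t_l)!}.$$
At $t_l=l$ we have $\Omega=2N$, by the identity $n!\,\Delta_{(1,\dots,n)}=\prod_{m=1}^n(2m-1)!$.

It remains to expand in the $f_l$, using (S11). Let $\mathsf H_n$ be the harmonic numbers. Each ratio $(f_m\pm f_l)/(m\pm l)$ and $f_l/l$ is $O(1/N)$. The nonlinear terms in $\log(\Delta_t\prod t_l)$ therefore sum to $O(1)$, and this logarithm changes by
$$\sum_lf_l\,(\mathsf H_{N-1+l}-\mathsf H_{N-1-l})+O(1).$$
By Taylor's formula for the logarithm of the gamma function, $\sum_l\log[(N+t_l)!\,(N-t_l)!]$ changes by
$$\sum_l\Big[f_l\,(\mathsf H_{N+l}-\mathsf H_{N-l})+\frac{f_l^2}{2(N-l)}\Big]+O(1).$$
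Subtracting,
$$\log\frac{\Omega(t)}{2N}=\sum_{l=1}^{N-1}\frac{f_l-f_l^2/2}{N-l}+O(1)=\Big[f(q)-\frac{f(q)^2}2\Big]\log N+O(1).$$
With (S10) we conclude that
$$F_N^2\asymp N^{-[1-f(q)]^2}=N^{-1/K}.$$
This completes the proof of Proposition 4, and hence of Theorem 2. ∎
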